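\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\newcommand{\CC}{\mathbb{C}}\newcommand{\QQ}{\mathbb{Q}}\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathfrak{M}}\newcommand{\hh}{\mathfrak{h}}\newcommand{\kk}{\mathfrak{k}}
\newcommand{\cB}{\mathcal{B}}\newcommand{\cU}{\mathcal{U}}\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}\newcommand{\oh}{\mathcal{O}}\newcommand{\hR}{\widehat{R}}
\newcommand{\git}{/\!\!/}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\title[All crepant resolutions of quiver varieties]{All crepant resolutions of Nakajima quiver varieties via biclosed sets of roots.}
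\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the crepant resolutions, projective or not, of every affine Nakajima quiver variety whose general point is a simple representation. Each biclosed subset of an explicit finite set of roots defines a notion of stability whose moduli space is a proper crepant resolution, and every crepant resolution comes from a unique dominant biclosed set. This extends Hubbard's classification from hyperpolygon spaces to arbitrary quivers. The moduli spaces are constructed as algebraic spaces. We give a criterion for them to be varieties, show that it always holds when the dimension vector has entries at most two, and exhibit a case where it fails.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Nakajima quiver varieties \cite{Na} are symplectic varieties $\MM_\theta$ attached to a quiver, a dimension vector and a stability parameter $\theta$. The affine quiver variety $\MM_0$ is a conical symplectic singularity. When its general point is a simple representation, Bellamy-Craw-Schedler \cite{BCS} show that all of its projective crepant resolutions have the form $\MM_\theta\to\MM_0$.

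Less is known about resolutions that are only proper. Arbo-Proudfoot \cite{AP} construct non-projective examples in the hypertoric case. Hubbard \cite{Hub} treats hyperpolygon spaces, where the quiver is a star and the dimension vector is $(2,1,\ldots,1)$, and proves that the crepant resolutions correspond to maximally-biconnected complexes. That proof rests on a presentation of the Cox ring and a list of its orbit cones. Kaplan-Schedler \cite{KS} produce non-projective examples for many other quivers, but do not give a classification.

We classify all crepant resolutions in the generality of \cite{BCS}. The answer is given in terms of the root system of the quiver, and no Cox ring has to be computed.

\subsection{Resolutions from biclosed sets.}
Let $Q$ be a quiver with vertex set $I$; loops and multiple arrows are allowed. Following \cite{CB1}, we record the framing by a vertex $\infty\in I$, and fix a dimension vector $\alpha$ with full support and $\alpha_\infty=1$. The group $G=\prod_i\mathrm{GL}(\alpha_i)/\CC^*$ acts on the representations of the doubled quiver with moment map $\mu$, and $\MM_0=\mu^{-1}(0)\git G$. Throughout the introduction we assume that $\mu^{-1}(0)$ contains a simple module.

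A dimension vector or module is \emph{unframed} if it vanishes at $\infty$. Let
\[ \hR:=\{\beta \mid \beta \text{ and }\alpha-\beta\text{ are positive roots}\},\qquad R:=\{\beta\in\hR\mid\beta\text{ is unframed}\}.\]
A subset $\Delta\subseteq R$ is \emph{biclosed} if, whenever $\beta,\beta',\beta+\beta'\in R$ and $\beta,\beta'$ both lie in $\Delta$ (respectively, both lie outside $\Delta$), the same holds for $\beta+\beta'$. Here $\beta=\beta'$ is allowed. A module of dimension $\alpha$ is \emph{$\Delta$-stable} if it has no quotient with dimension vector in $\Delta$ and no submodule with dimension vector in $R\setminus\Delta$. Let $U(\Delta)\subseteq\mu^{-1}(0)$ be the open set of $\Delta$-stable modules.

\begin{theorem}\label{thm:A}
Let $\Delta\subseteq R$ be biclosed. Then $G$ acts freely on $U(\Delta)$, and the algebraic space $\MM_\Delta:=U(\Delta)/G$ is smooth, symplectic, and proper and birational over $\MM_0$. Distinct biclosed sets give distinct open sets $U(\Delta)$.
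\end{theorem}

\subsection{All crepant resolutions of $\MM_0$.}
As in \cite{Hub}, a crepant resolution is a proper birational crepant morphism from a smooth \emph{variety}. Fix a fundamental chamber $F$ for the Namikawa-Weyl group in the space of stability parameters (see Theorem \ref{thm:BCS}). We call $\Delta$ \emph{dominant} if each $\beta\in\Delta$ is positive somewhere on $F$ and each $\beta\in R\setminus\Delta$ is negative somewhere on $F$. A \emph{balanced chain} in a module is a non-empty chain $N_1\subseteq\cdots\subseteq N_r$ of proper non-zero submodules with $\sum_j\dim N_j\in\ZZ\alpha$. We call $\Delta$ \emph{unbalanced} if no module in $U(\Delta)$ has a balanced chain.

\begin{theorem}\label{thm:B}
Let $\mathscr{C}$ be the set of isomorphism classes over $\MM_0$ of crepant resolutions of $\MM_0$. There is a bijection
\begin{align*}
\{\text{Dominant unbalanced biclosed subsets of }R\}&\longrightarrow\mathscr{C},\\
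\Delta&\longmapsto[\MM_\Delta\to\MM_0].
\end{align*}
The projective resolutions correspond to the sets $\{\beta\in R\mid\theta\cdot\beta>0\}$ with $\theta\in F$ generic. If a dominant biclosed set $\Delta$ is not unbalanced, then $\MM_\Delta$ is not a scheme.
\end{theorem}

\begin{corollary}\label{cor:small}
Suppose that $\alpha_i\leq2$ for all $i$, or that the vertices with $\alpha_i\geq2$ are loop-free and pairwise non-adjacent. Then $\mathscr{C}$ is in bijection with the set of all dominant biclosed subsets of $R$.
\end{corollary}
This contains \cite[Theorem 1.2]{Hub} (see Example \ref{ex:hyp}). It also covers the higher rank hyperpolygon spaces, which have dimension vector $(r,1,\ldots,1)$.

\subsection{Resolutions that are not schemes.}
One would like Corollary \ref{cor:small} to hold for every dimension vector. It does not.
\begin{theorem}\label{thm:C}
There are a pair $(Q,\alpha)$ as above and a dominant biclosed set $\Delta$ such that $\MM_\Delta$ is not a scheme.
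\end{theorem}
Thus the word ``unbalanced'' cannot be removed from Theorem \ref{thm:B}. In general this is a condition on modules; Lemma \ref{lem:wild} makes it numerical for sufficiently wild quivers. We leave open whether every resolution of $\MM_0$ by a symplectic algebraic space has the form $\MM_\Delta$.

Several ideas are borrowed. Biclosed sets come from the theory of Coxeter groups \cite{Dy}, and Dana-Speyer-Thomas \cite{DST} propose a link between them and torsion classes of preprojective algebras. For $\alpha=(1,\ldots,1)$ our condition is a case of Las Vergnas' rank two criterion for extensions of oriented matroids \cite{LV}. The proof of properness adapts Langton's method \cite{La}. Embedding a resolution in the union of the GIT quotients follows Hubbard \cite{Hub}, who builds on Proudfoot \cite{Pr}. The main new step is Proposition \ref{prop:triple}, which shows that properness forces biclosedness by reducing to five quivers with three vertices.

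\section{Background}
\subsection{Roots.}
Let $e_i$ be the basis of $\ZZ^I$, let $(\,,)$ be the symmetrised Euler form, and put $p(\beta)=1-\frac12(\beta,\beta)$. The real roots are the Weyl group translates of the $e_i$ with $i$ loop-free. The positive imaginary roots are the translates of the \emph{fundamental region}, which consists of the $\beta>0$ with connected support and $(\beta,e_i)\leq0$ for all $i$ \cite{Ka1}.

For $Q$ connected, let $\widehat Q$ be the universal abelian cover, with deck group $H=H_1(Q,\ZZ)$. Every positive root of $Q$ is the image of a positive root of $\widehat Q$, by \cite[Theorem 1.1]{FW} and the positivity of Kac polynomials \cite{HLV}. Conversely, the image of a root of $\widehat Q$ in any intermediate cover is a root. This follows from Kac's theorem, since pushing down along a covering with torsion-free deck group preserves indecomposables \cite[Lemma 3.5]{Ga}. For any Galois cover, with projection $\phi$ on dimension vectors,
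\begin{equation}\label{eq:cover}
(\phi\beta,\phi\gamma)=\textstyle\sum_h(\beta,h\gamma),
\end{equation}
where $h$ runs over the deck group.

\begin{lemma}\label{lem:roots}
\begin{enumerate}
\item If $\rho$ is a real root and $\beta\neq\rho$ is a root with $(\rho,\beta)>0$, then $\beta-\rho$ is a root.
\item Positive imaginary roots satisfy $(\kappa,\kappa')\leq0$. If equality holds and $\kappa$ is in the fundamental region, then they are proportional or have disjoint non-adjacent supports.
\item The sum of two positive roots with negative product is a root.
\item If two non-proportional positive roots have non-negative product and their sum is a root, then exactly one of them is real.
\end{enumerate}
\end{lemma}
\begin{proof}
Without loops, (1) is \cite[Proposition 5.1]{Ka2}. In general, lift to $\widehat Q$ and use \eqref{eq:cover}.

For (2), move $\kappa$ to the fundamental region. The root $\kappa'$ stays positive, which gives the inequality. If equality holds, then $(\kappa,e_i)=0$ on the support $S$ of $\kappa'$. So $S$ is either disjoint from and non-adjacent to the support of $\kappa$, or contained in it. In the latter case $(\kappa|_S,e_i)\geq0$ on $S$. As $S$ is not Dynkin, it is extended Dynkin and these products vanish. Hence $\kappa=\kappa|_S$, and both roots are multiples of the minimal imaginary root of $S$.

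If one root in (3) is real, use (1). Otherwise reflect until the sum pairs non-positively with every $e_i$. Both roots stay positive, and their sum has connected support. Finally, in (4) two real roots would have a sum of square at least $4$, and two imaginary roots are excluded by (2).
\end{proof}

A decomposition of a vector into positive roots is \emph{reduced} if no two parts add up to a root. Its parts have pairwise non-negative products. Any decomposition becomes reduced after merging parts.

\begin{lemma}\label{lem:reduced}
A reduced decomposition of a root has only one part. A vector has at most one reduced decomposition into imaginary roots.
\end{lemma}
\begin{proof}
Take a counterexample to the first statement with the fewest parts; there are at least three. A real part could be subtracted by Lemma \ref{lem:roots}(1). So the parts are imaginary, orthogonal and non-proportional. After moving one of them to the fundamental region, the sum has disconnected support, which is absurd.

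For the second statement, reflect until the vector pairs non-positively with every $e_i$. Its connected components are then roots, and by the first statement they are the parts.
\end{proof}

\subsection{Quiver varieties.}
A \emph{framed root} is a pair $(Q,\alpha)$ with $\alpha$ a positive root and $\alpha_\infty=1$. Vertices outside the support of $\alpha$ are always deleted. We define $\hR$ and $R$ as before. Let $\Theta=\{\theta\in\QQ^I\mid\theta\cdot\alpha=0\}$ and $\hh=\Theta\otimes\CC$, and let $\beta^\perp\subseteq\hh$ be the annihilator of $\beta$. Points of $\mu^{-1}(\lambda)$ are modules over the deformed preprojective algebra $\Pi^\lambda$. A module is \emph{$\theta$-stable} if $\theta\cdot\dim N>0$ for every proper non-zero submodule $N$. We call $\theta$ \emph{generic} if $\theta\cdot\beta\neq0$ for all $0<\beta<\alpha$. A \emph{brick} is a module whose endomorphisms are scalars. We use the following results.

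\smallskip
\noindent(Q1) \cite[Theorems 1.2, 1.3, Corollary 5.7]{CB1}. The set $\Sigma_\lambda$ of dimension vectors of simple $\Pi^\lambda$-modules consists of the positive roots $\beta$ with $\lambda\cdot\beta=0$ and $p(\beta)>\sum p(\beta_t)$ for every decomposition into two or more positive roots killed by $\lambda$. For $\beta\in\Sigma_\lambda$ the variety of all modules of dimension $\beta$ is irreducible, and the simple ones depend on $2p(\beta)$ parameters. Moreover
\begin{equation}\label{eq:sigma}
\beta\in\Sigma_0\iff(\gamma,\beta-\gamma)\leq-2\ \text{ for all }0<\gamma<\beta.
\end{equation}

\noindent(Q2) \cite{Ki,Na,CB1,CBV}. For an indivisible positive root $\beta$ and a parameter $\theta$ generic for $\beta$, consider the moduli space $\cY_\theta(\beta)$ of $\theta$-stable modules over all $\Pi^\lambda$ with $\lambda\cdot\beta=0$. It is projective over the affine quotient, and smooth over the space of such $\lambda$ with non-empty connected fibres.

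\smallskip
\noindent(Q3) \cite[Theorem 3]{Lo}, \cite[Section 4]{CB3}. Let $x=\bigoplus_jS_j^{\alpha'_j}$ have dimension $\alpha$, where the $S_j$ are distinct simple $\Pi^{\lambda_0}$-modules. The \emph{local quiver} $Q'$ has a vertex for each $S_j$, and its arrows are such that $\phi:e_j\mapsto\dim S_j$ preserves the forms. A saturated analytic neighbourhood of $x$ in $\mu^{-1}(\hh)$ is $G$-isomorphic over $\hh$ to one of $(0,\lambda_0)$ in
\[ G\times_{G'}\{(M',\lambda)\mid\mu'(M')=\phi^*\lambda\},\]
where $G',\mu'$ belong to $(Q',\alpha')$. Corresponding modules $M,M'$ have the same stabiliser. Submodules are detected by limits of one-parameter subgroups, so each $N'\subseteq M'$ gives a submodule of $M$ of dimension $\phi(\dim N')$.

\smallskip
\noindent(Q4) \cite{CB2}, \cite[Theorem 1.1, Section 6]{CB3}. For any dimension vector, $\mu^{-1}(\lambda)\git G$ is empty or an irreducible normal variety. With $x$ as in (Q3), the modules with semisimplification $x$ form a variety of dimension at most $\dim G+p(\alpha)-\sum_jp(\dim S_j)$. The bound is proved for $\lambda_0=0$, and (Q3) gives the general case.

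\smallskip
The map $\mu$ is a submersion at a brick. So a brick of dimension $\beta$ deforms to general $\lambda$ with $\lambda\cdot\beta=0$, and the moduli of bricks has dimension $2p(\beta)\geq0$. By (Q1), $\beta$ is a multiple of a root, and since $p(\beta)\geq0$ it is a root.

It follows that \emph{every positive root $\beta$ killed by $\lambda_0$ is the image of a positive root of a local quiver over $\lambda_0$}. For $\beta$ indivisible, apply (Q3) to a stable module given by (Q2). For other roots take multiples.

\begin{theorem}[\cite{BCS}, Theorems 1.1 and 1.2]\label{thm:BCS}
Let $\alpha\in\Sigma_0$. There is a convex cone $F\subseteq\Theta$, a fundamental domain for the Namikawa-Weyl group, with the following properties. The projective crepant resolutions of $\MM_0$ are the $\MM_\theta$ with $\theta\in F$ generic, and they are Mori dream spaces over $\MM_0$. Crossing a wall in the interior of $F$ changes the stable locus only in codimension $\geq2$. Each boundary wall of $F$ contracts a divisor.
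\end{theorem}

\section{Non-projective quiver varieties}
\subsection{Biclosed sets and colourings.}
Let $\alpha\in\Sigma_0$ and $\Delta\subseteq R$. Colour the elements of $\Delta$ and of $\alpha-(R\setminus\Delta)$ \emph{red}, and the other elements of $\hR$ \emph{blue}. Then $\beta$ and $\alpha-\beta$ have opposite colours. The set $\Delta$ is biclosed exactly when $\alpha$ is not a sum of three elements of one colour, and a module is $\Delta$-stable exactly when it has no submodule of blue dimension in $\hR$.

\begin{lemma}\label{lem:fill}
Let $\beta<\alpha$ be a positive root and let $\alpha-\beta=\sum\kappa_i$ be reduced. Then $\beta+\sum_{j\in J}\kappa_j$ is a root for every set of indices $J$. In particular every $\kappa_i$ lies in $\hR$.
\end{lemma}
\begin{proof}
For $i\notin J$ we have $(\kappa_i,\beta+\sum_J\kappa_j)\leq(\kappa_i,\alpha-\kappa_i)\leq-2$. Apply Lemma \ref{lem:roots}(3) and induction.
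\end{proof}

\begin{proposition}\label{prop:colour}
If $\Delta$ is biclosed, the colouring extends to all positive roots $\beta<\alpha$ in such a way that $\alpha$ is not a sum of any number of roots of one colour.
\end{proposition}
\begin{proof}
\emph{Step 1}. We show that $\alpha$ is not a sum of elements of $\hR$ of one colour. Let $\alpha=\beta_1+\cdots+\beta_k$ be a shortest such sum, so $k\geq4$. Join $i$ to $j$ if $\beta_i+\beta_j$ is a root. No vertex is isolated, by \eqref{eq:sigma}. Every vertex $i$ is missed by some edge, by Lemma \ref{lem:reduced} applied to $\alpha-\beta_i$. Hence there are two disjoint edges, say $\{1,2\}$ and $\{3,4\}$.

Merge parts of $(\beta_3+\beta_4)+\beta_5+\cdots+\beta_k$ until it is reduced. The part $\kappa$ containing $\beta_3+\beta_4$ lies in $\hR$, by Lemma \ref{lem:fill}. Both $\kappa$ and $\alpha-\kappa$ are sums of at least two of the $\beta_i$, and one of them has the colour of the $\beta_i$. This gives a shorter sum, a contradiction.

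In particular, if an element of $\hR$ is a sum of elements of $\hR$ of one colour, then it has that colour.

\emph{Step 2}. For a positive root $\beta<\alpha$, we show that $\gamma=\alpha-\beta$ is not both a sum of red elements and a sum of blue elements of $\hR$. Take a minimal counterexample $\gamma$. By Lemma \ref{lem:fill} and Step 1, both decompositions may be taken reduced. By Lemma \ref{lem:reduced}, one of them has a real part. This part pairs positively with $\gamma$, hence with some part of the other decomposition. By Lemma \ref{lem:roots}(1) these two parts are, in some order, $\kappa$ and $\kappa'=\kappa+\eta$ with $\eta$ a positive root.

By \eqref{eq:sigma} we have $(\alpha,e_i)\leq0$ for all $i$, so $(\alpha-\kappa',\kappa)<0$. Thus $\alpha-\eta=(\alpha-\kappa')+\kappa$ is a root, and $\eta\in\hR$. Since $\kappa$ and $\alpha-\kappa'$ have the same colour, $\eta$ has the colour of $\kappa'$. Now $\beta+\kappa$ is a root by Lemma \ref{lem:fill}, and $\gamma-\kappa$ is a smaller counterexample.

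\emph{Step 3}. If $\alpha-\beta$ is a sum of elements of $\hR$ of one colour, give $\beta$ the opposite colour. By Step 2 this is well defined, and it extends the colouring of $\hR$. Colour the remaining roots arbitrarily.

Suppose $\alpha=\beta_1+\cdots+\beta_k$ is a shortest monochromatic sum. Fix $i$ and merge the other terms into a reduced decomposition, whose parts lie in $\hR$. Some merging takes place, by the choice of colour for $\beta_i$. If two or more parts remain, we obtain a shorter sum as in Step 1. So one part remains, and $\beta_i\in\hR$. This holds for every $i$, contradicting Step 1.
\end{proof}

Fix such an extension, and let $\Gamma_r,\Gamma_b$ be the monoids generated by the red and the blue roots. Neither contains $\alpha$. If $k\beta_0\in R$ with $\beta_0$ indivisible, then $\beta_0$ is a root. Writing $\alpha=(\alpha-k\beta_0)+\beta_0+\cdots+\beta_0$ shows that $k\beta_0$ has the colour of $\beta_0$. So proportional elements of $R$ have the same colour.

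\begin{lemma}\label{lem:filter}
Every $\Pi^\lambda$-module $N$ with $\dim N<\alpha$ has a submodule $N'$ with $\dim N'\in\Gamma_b$ and $\dim N/N'\in\Gamma_r$.
\end{lemma}
\begin{proof}
If $N\neq0$, the image $B$ of a non-zero endomorphism of least rank is a brick, so $\dim B$ is a root. If it is blue, apply induction to $N/B$. If it is red, apply induction to the kernel of $N\to B$.
\end{proof}

\subsection{Complete families.}
The following definitions apply to any framed root. Let $\cX=\mu^{-1}(\hh)\git G$, let $P\subseteq\mu^{-1}(\hh)$ be the set of bricks, and let $\pi:\cB=P/G\to\cX$ be the natural map. The algebraic space $\cB$ is smooth over $\hh$, and is the fine moduli space of bricks with a chosen basis at $\infty$. In the classical topology it is a manifold, in general not Hausdorff. The simple modules form a connected dense open subset $\cX^s\subseteq\cB$, which is also open in $\cX$. A subscript $\lambda$ denotes the fibre over $\lambda\in\hh$.

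Let $\cY_+\subseteq\cB$ be the set of modules with no non-zero unframed quotient, and $\cY_-$ the set of those with no non-zero unframed submodule. These are the spaces $\cY_{\pm\theta}(\alpha)$, where $\theta_i=1$ for $i\neq\infty$. For $0<\beta<\alpha$, a point of $\beta^\perp$ is \emph{general} if it lies on no other hyperplane of this form. Over a general point of $\beta^\perp$ with $\beta$ unframed, all unframed subquotients have dimension vector in $\QQ\beta$.

\begin{definition}
A \emph{complete family} is a non-empty Hausdorff open subset $\cU\subseteq\cB$, in the classical topology, which is proper over $\cX$. A set of modules has \emph{type} $\Delta\subseteq R$ if, for each $\beta\in R$, its members over general points of $\beta^\perp$ lie in $\cY_+$ when $\beta\in\Delta$ and in $\cY_-$ when $\beta\notin\Delta$.
\end{definition}

For the rest of this section, $\alpha\in\Sigma_0$ and $\Delta$ is biclosed. Let $\cU^\Delta$ be the set of modules in $\mu^{-1}(\hh)$ whose unframed submodules have dimension in $\Gamma_r$ and whose unframed quotients have dimension in $\Gamma_b$. This is a Zariski open condition. It implies $\Delta$-stability, because $\alpha\notin\Gamma_r\cup\Gamma_b$.

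\begin{lemma}\label{lem:hom}
If $N\neq0$ is an unframed quotient of $M\in\cU^\Delta$, then $\dim N\notin\Gamma_r$. Hence a map between members of $\cU^\Delta$ which vanishes at $\infty$ is zero, and all members are bricks.
\end{lemma}
\begin{proof}
Suppose $\dim N\in\Gamma_r$. Let $K$ be the kernel of $M\to N$, and take $K'\subseteq K$ as in Lemma \ref{lem:filter}. If $K'$ is unframed, then $\dim K'\in\Gamma_r$, so $\alpha\in\Gamma_r$. Otherwise $M/K'$ is unframed, so $\alpha\in\Gamma_b$. Both are impossible. For the last assertion, subtract from an endomorphism the scalar by which it acts at $\infty$.
\end{proof}

\begin{proposition}\label{prop:langton}
The set $\cU^\Delta$ is a complete family of type $\Delta$.
\end{proposition}
\begin{proof}
We check the valuative criterion for $\oh=\CC[[t]]$, on arcs in $\cX$ whose generic point lies in $\cX^s$. The generic point is a simple module over $\CC((t))$. Fix a non-zero vector $v$ at $\infty$, and call a lattice $L$ \emph{normalised} if it is a submodule with $L_\infty=\oh v$. We need a unique normalised lattice with $L/tL\in\cU^\Delta$.

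Suppose $L\not\subseteq L'$ are two such lattices, and let $k\geq1$ be least with $t^kL\subseteq L'$. Multiplication by $t^k$ gives a non-zero map $L/tL\to L'/tL'$ vanishing at $\infty$. This contradicts Lemma \ref{lem:hom}, and proves uniqueness.

For existence, let $L_{\min}$ be generated by $v$, and let $L_{\max}$ consist of the vectors sent into $\oh v$ by all paths ending at $\infty$. Closed paths at $\infty$ give invariant functions, so $L_{\min}\subseteq L_{\max}$. By simplicity both are lattices, and the normalised lattices are the submodules between them.

Let $\mathcal{T}$ be the class of finite length modules all of whose quotients have dimension vector, over $\CC$, in $\Gamma_b$. It is closed under quotients and extensions. Let $L/L_{\min}$ be the largest submodule of $L_{\max}/L_{\min}$ in $\mathcal{T}$. Unframed quotients of $L/tL$ are quotients of $L/L_{\min}$, so their dimensions lie in $\Gamma_b$. Unframed submodules of $L/tL\cong t^{-1}L/L$ lie in $L_{\max}/L$, so no non-zero one belongs to $\mathcal{T}$.

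Suppose some unframed submodule $N\subseteq L/tL$ has $\dim N\notin\Gamma_r$, and take $N$ minimal. Then no non-zero quotient of $N$ has dimension in $\Gamma_r$. Applying Lemma \ref{lem:filter} to the quotients of $N$ gives $N\in\mathcal{T}$, a contradiction. So $L/tL\in\cU^\Delta$.

Finally, let $k\beta_0\in R$ with $\beta_0$ indivisible, and work over a general point of $\beta_0^\perp$. If $\beta_0$ is red, Lemma \ref{lem:hom} excludes non-zero unframed quotients. If it is blue, the dual argument excludes non-zero unframed submodules.
\end{proof}

\begin{lemma}\label{lem:factor}
Let $\beta_0<\alpha$ be unframed and indivisible, and let $\lambda\in\beta_0^\perp$ be general. Every unframed composition factor of a $\Pi^\lambda$-module of dimension $\alpha$ has dimension vector in $R$.
\end{lemma}
\begin{proof}
The framed composition factor has dimension a root $\gamma=\alpha-k\beta_0$. If $k>0$, then $\beta_0$ is a root. If it is real, then every unframed factor has dimension $\beta_0$, and Lemma \ref{lem:fill} applies. If it is imaginary, then $(\gamma,\beta_0)<0$ by \eqref{eq:sigma}, so $\gamma+j\beta_0$ is a root for every $j\geq0$.
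\end{proof}

\begin{proposition}\label{prop:purity}
If $\cU$ is a complete family of type $\Delta$, then $\cU_0$ contains every module in $U(\Delta)$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:factor}, the open set $\mathcal{V}\subseteq\mu^{-1}(\hh)$ of $\Delta$-stable modules has type $\Delta$. Let $O\subseteq\mu^{-1}(\hh)\times P$ be the set of pairs of isomorphic modules. It is locally closed and isomorphic to $G\times P$, hence affine over $P$. Therefore $\overline O\setminus O$ has pure codimension one in $\overline O$, that is, pure dimension
\[ 2\dim G+2p(\alpha)+\dim\hh-1.\]
The two modules in a boundary pair are not simple and have the same semisimplification. By (Q1) and (Q4), such pairs over a fixed $\lambda$ form a variety of dimension at most $2\dim G+2p(\alpha)$. So each component of $\overline O\setminus O$ dominates a hyperplane $\beta^\perp$, and by Lemma \ref{lem:factor} we may take $\beta\in R$.

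A module $M\in U(\Delta)$ is a limit of simple modules, by (Q1). The family $\cU$ meets $\cX^s$ in a non-empty open and closed subset, so it contains $\cX^s$. By properness there is $M'\in\cU$ with $(M,M')\in\overline O$. Suppose $M\not\cong M'$. Then $\mathcal{V}\times\cU$ meets $\overline O\setminus O$, so it contains a boundary pair over a general point of some $\beta^\perp$ with $\beta\in R$. Both modules of this pair lie in $\cY_+$, or both lie in $\cY_-$. This contradicts the separatedness of $\cY_\pm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Propositions \ref{prop:langton} and \ref{prop:purity}, $\MM_\Delta=\cU^\Delta_0$. This is a free Hamiltonian reduction, so it is smooth and symplectic. It is proper over $\MM_0$, and an isomorphism over the dense locus of simple modules.

Let $\beta\in\Delta$, and let $\lambda\in\beta^\perp$ be general. Since $\alpha\in\Sigma_\lambda$, the family $\cU^\Delta_\lambda$ surjects onto $\cX_\lambda$, so it contains a non-simple module. This module has a simple unframed submodule, whose dimension vector $\beta'\in R$ is proportional to $\beta$. Scaling all arrows to zero and taking a limit in $\cU^\Delta$, we find a member of $U(\Delta)$ with a submodule of dimension $\beta'$. If $U(\Delta)=U(\Delta')$, it follows that $\beta'\in\Delta'$, and so $\beta\in\Delta'$. By symmetry $\Delta=\Delta'$.
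\end{proof}

\section{The biclosed set of a complete family}
\subsection{Local quivers and double covers.}
In this section $(Q,\alpha)$ is any framed root. The \emph{core} of a complete family is its fibre over $0\in\cX$. A complete family is \emph{locally GIT} if each member is $\theta$-stable for some $\theta$.

Flows on $\cB$ which descend to $\cX$ preserve every complete family $\cU$, because their integral curves in $\cU$ exist for all time by properness. This applies to the scaling $M\mapsto tM$ of all arrows. It also applies to the torus which scales each arrow and its reverse inversely.

As $t\to0$, the module $tM$ enters every neighbourhood of the core. This has two consequences. Each member of $\cU$ \emph{specialises} to a member of the core having submodules of at least the same dimension vectors. Also, $\cU$ is locally GIT as soon as each member of its core is stable for some $\theta$.

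\begin{lemma}\label{lem:extend}
Let $\kk\subseteq\hh$ be a linear subspace over which there is a simple module. Let $V$ be a Hausdorff open subset of $\cB|_\kk$ such that $C=V\cap\pi^{-1}(0)$ is compact and non-empty. Then $C$ is the core of a complete family.
\end{lemma}
\begin{proof}
Write $\hh=\kk\oplus\kk'$. A partition of unity on $V$ gives right inverses $s_M$ of $d\mu_M$, smooth and equivariant in $M$. For small $\nu\in\kk'$, solve $\mu(M+s_M\xi)=\mu(M)+\nu$ for $\xi$ by the implicit function theorem. This extends $V\to\cB$ to a local diffeomorphism $\Psi:W\to\cB$ over $\hh$, where $W$ is a neighbourhood of $V\times0$ in $V\times\kk'$.

The fibre of $\pi\Psi$ over $0$ is the compact set $C$. After shrinking $W$, we may therefore assume that $\pi\Psi$ maps $W$ properly to an open neighbourhood $\Omega$ of $0$ which is stable under scaling by $0<t\leq1$. The set $\Omega\cap\cX^s$ is connected, since paths in $\cX^s$ can be scaled into it, and $\pi\Psi$ is a finite covering over it. It contains points over $\kk$, and these have at most one preimage. Hence $\Psi$ is injective over $\cX^s$. As $W$ is Hausdorff and $\cX^s$ is dense in $\cB$, the map $\Psi$ is an open embedding.

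By properness, a scaling trajectory through $W$ stays in $W$ for as long as its image stays in $\Omega$. So the increasing union $\bigcup_{0<t\leq1}t^{-1}W$ is a complete family with core $C$.
\end{proof}

\begin{definition}
A \emph{lift} of $(Q,\alpha)$ is a framed root $(Q',\alpha')$ with $\phi(\alpha')=\alpha$, where $Q'$ is the support of $\alpha'$ either in a local quiver over some $\lambda_0$, or in a connected double cover of $Q$. In the second case put $\lambda_0=0$.
\end{definition}

\begin{lemma}\label{lem:lift}
A locally GIT complete family $\cU$ induces a locally GIT complete family $\cU'$ for each lift, with the following property. If $\lambda$ is near $\lambda_0$ and $M'\in\cU'_{\phi^*\lambda}$ is near the core, then some $M\in\cU_\lambda$ has a submodule of dimension $\phi(\dim N')$ for every $N'\subseteq M'$.
\end{lemma}
\begin{proof}
Put $\kk=\phi^*\hh$. For generic $\lambda\in\hh$, modules of dimension $\alpha'$ over $\phi^*\lambda$ exist by (Q2), and all of them are simple. We construct a set $V$ as in Lemma \ref{lem:extend}.

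For the local quiver at $x$, transport $\cU$ by (Q3) and restrict to a linear section of $\hh\to\kk$ through $\lambda_0$. Then $C$ is the fibre of $\cU$ over $x$. It is non-empty: by (Q2) and (Q3) there is a brick over $x$, so $x$ lies in the closure of $\cX^s$, which is $\pi(\cU)$.

A double cover is given by the set of arrows which change sheets. Let $\iota$ change the sign of these arrows and their reverses. It lies in the torus above, so it acts on $\cU$. For a fixed brick $M$ there is a unique isomorphism $M\to\iota M$ equal to $1$ at $\infty$. It is an involution depending continuously on $M$, and its eigenspaces make $M$ a module for the double cover. Let $V$ be the set of modules of dimension $\alpha'$ over $\kk$ whose push-down lies in $\cU$. Then $V$ is identified with an open and closed subset of $\cU^\iota$, so it is Hausdorff and proper over $\cX$. It contains the modules over generic $\lambda$, and scaling these shows that $C\neq\emptyset$.

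In both cases, members of $\cU'|_\kk$ near the core lie in $V$, which gives the stated property. If $M$ is $\theta$-stable, then $M'$ is $\phi^*\theta$-stable. So $\cU'$ is locally GIT.
\end{proof}

\subsection{The colouring of a complete family.}
A submodule has \emph{direction} $\beta$ if its dimension vector is a positive multiple of $\beta$ modulo $\QQ\alpha$. We call $\beta\in\hR$ \emph{trivial} if $(\beta,\alpha-\beta)\geq-1$. In this case $p(\alpha)\leq p(\beta)+p(\alpha-\beta)$, so no simple module lies over $\beta^\perp$.

\begin{lemma}\label{lem:wall}
Let $\cU$ be a locally GIT complete family. In each pair $\{\beta,\alpha-\beta\}\subseteq\hR$, exactly one element is the direction of a submodule of a member of $\cU$ over a general point of $\beta^\perp$. Call this element red and the other blue. If $\beta$ is red, then:
\begin{enumerate}
\item for every $\lambda\in\beta^\perp$, some member of $\cU_\lambda$ has a submodule of direction $\beta$;
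\item if $\beta$ is trivial, every member of $\cU_0$ has a submodule of direction $\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k\beta_0$ be the unframed element of the pair, with $\beta_0$ indivisible. Fix a general $\lambda\in\beta^\perp$, and let $E_\pm$ be the set of non-simple modules in $(\cY_\pm)_\lambda$.

We claim that $E_\pm$ is connected. If $\alpha\notin\Sigma_\lambda$, it is the whole fibre. Otherwise $(\cY_\pm)_\lambda\to\cX_\lambda$ is proper and birational with normal target, so it has connected fibres. It then suffices to show that the non-simple locus of $\cX_\lambda$ is connected. This locus is the union over $j\geq1$ of the sets of semisimple modules with a summand of dimension $j\beta_0$. Each of these sets is connected by (Q4), and each non-empty one meets the set for $j=1$. This proves the claim.

A $\theta$-stable module cannot have submodules in two opposite directions, so the non-simple members of $\cU_\lambda$ lie in $E_+\sqcup E_-$. The set $\cU\cap E_\pm$ is closed in $\cU$, hence proper over $\cX$. It is thus open and closed in $E_\pm$, so it is empty or all of $E_\pm$. A sequence of simple modules converging to a point of $E_+$ has a subsequence converging to a point of $E_-$. As $\cU$ is Hausdorff, it contains at most one of $E_\pm$.

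Now let $\lambda$ vary. If $\alpha\notin\Sigma_\lambda$ for general $\lambda\in\beta^\perp$, let $Z=\cY_+|_{\beta^\perp}$. Otherwise let $Z$ be the fibre product over $\beta^\perp$ of spaces $\cY_\theta(\beta_0)$ and $\cY_{\theta'}(\alpha-k\beta_0)$, mapping to $\cX$ by $(B,B')\mapsto B^k\oplus B'$. In both cases $Z$ is smooth, connected and surjective over $\beta^\perp$, and it maps into the non-simple locus of $\pi(\cU)$.

The members of $\cU$ with a submodule of direction $\beta$, respectively $\alpha-\beta$, have closed images in $\cX$. The preimages of these two images partition the part of $Z$ over general points, which is connected and dense. Hence one preimage is all of $Z$, and the other misses that part. This proves the first assertion and (1). Statement (2) holds because the members over general points are dense in $\cU|_{\beta^\perp}$, and none of them is simple.
\end{proof}

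Lifts preserve colours. Indeed, let $\beta'$ be red for $\cU'$, with $\beta=\phi(\beta')\in\hR$, and let $\nu\in\beta^\perp$ be general. By (1), some $M'\in\cU'_{\phi^*\nu}$ has a submodule of direction $\beta'$. For small $t$, the point $\lambda_0+t^2\nu$ is general in $\beta^\perp$. Applying Lemma \ref{lem:lift} to $tM'$ shows that $\beta$ is red.

Transposing all matrices and exchanging each arrow with its reverse preserves $\hh$ and exchanges submodules with quotients. This \emph{duality} sends $\cU$ to a locally GIT complete family with the opposite colouring.

\subsection{There are no monochromatic triples.}
Statement (2) below is included to make the induction work.

\begin{proposition}\label{prop:triple}
Let $\cU$ be a locally GIT complete family. Let $\alpha=x+y+z$, where $x,y,z$ are linearly independent positive roots and $x,y\in\hR$ are red. Then:
\begin{enumerate}
\item if $z\in\hR$, then $z$ is blue;
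\item some $M\in\cU$ satisfies $\theta\cdot z<0$ for every $\theta$ for which it is stable.
\end{enumerate}
\end{proposition}
\begin{proof}
By specialising, $M$ in (2) can be taken in the core. If $z\in\hR$, then (1) implies (2). Call a counterexample a \emph{triangle} if $z\in\hR$, in which case $x,y,z$ are all red. Otherwise call it a \emph{path}. Choose a counterexample with $\sum\alpha_i$ least, then with the most vertices, and then with the fewest arrows.

A \emph{lift of the triple} is a lift $(Q',\alpha')$ together with positive roots $x',y',z'$ over $x,y,z$ adding up to $\alpha'$, such that each sum of two of them is a root whenever its image is. By Lemma \ref{lem:lift} and the preservation of colours, a lift of a counterexample is a counterexample. A lift to a double cover has more vertices, or the same number of vertices and fewer arrows. A lift to a local quiver has smaller total dimension if some $S_j$ is not one-dimensional. Otherwise it has more vertices as soon as two of the $S_j$ lie at the same vertex. By minimality, the triple has no lifts of these kinds.

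\medskip
\emph{Step 1}. We sort the counterexamples. In a path neither $x$ nor $y$ is trivial. Otherwise Lemma \ref{lem:wall} gives a module with submodules in both directions, and this module satisfies (2). A triangle has at most one trivial member. Otherwise some module has submodules in all three directions, and it is not stable for any $\theta$. So we may assume
\begin{equation}\label{eq:nontriv}
(x,y+z)\leq-2,\qquad(y,x+z)\leq-2.
\end{equation}

In each case we single out three \emph{free} roots. In a path $(x,y)\geq0$, so $(x,z),(y,z)<0$, and the free roots are $x,y,z$. By Lemma \ref{lem:roots}(4), a triangle is, after renaming, of one of three kinds.
\begin{itemize}
\item[(I)] All three products are negative. The free roots are $x,y,z$.
\item[(II)] $(x,y)\geq0$ and $(x,z),(y,z)<0$, with $x$ real and $y$ imaginary. The free roots are $x,x+y,z$.
\item[(III)] $(x,z),(y,z)\geq0$ and \eqref{eq:nontriv} holds. Then $x+y$ is imaginary, so $z$ is real and $x,y$ are imaginary. Also $z$ is trivial. The free roots are $z,x+z,y+z$.
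\end{itemize}

\emph{Step 2}. We show that $Q$ has three vertices. Lift the free roots arbitrarily to positive roots of a local quiver. Since $\phi$ preserves the form, Lemma \ref{lem:roots}(1) and (3) show that these determine a lift of the triple. If $Q$ has more than three vertices, we can do this over some $\lambda_0\neq0$ killing $x,y,z$. Then the $S_j$ are not all one-dimensional, which contradicts minimality.

\medskip
\emph{Step 3}. We show that $H$ has rank one. We choose lifts to $\widehat Q$ using \eqref{eq:cover} and Lemma \ref{lem:roots}.

For a path, choose $\hat x,\hat z$ with $(\hat x,\hat z)<0$, and then $\hat y$ with $(\hat y,\hat x+\hat z)<0$. Since $x+y$ is not a root, $(\hat y,\hat x)\geq0$, so $(\hat y,\hat z)<0$. Thus the triple lifts to every double cover, and $H=0$.

For a triangle of kind (I) or (II), choose $\hat x,\hat y$ whose sum is a root, and then $\hat z$ with $(\hat z,\hat x+\hat y)<0$. One of $(\hat z,\hat x)$, $(\hat z,\hat y)$ is negative. Choose $h\in H$ so that the other is negative when $\hat z$ is replaced by $h\hat z$. The triple then lifts to any double cover on which $h$ acts trivially.

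For kind (III), choose lifts with $\hat x+\hat z$ and $\hat y+\hat z$ roots, and $h$ with $(h\hat x,\hat y+\hat z)<0$. On a double cover where $h$ acts trivially, the images satisfy the hypotheses of the proposition. By minimality (2) holds there, and so it holds for $\cU$. This contradicts Lemma \ref{lem:wall}(2), since $z$ is red and trivial.

If $H$ has rank at least two, then every $h$ acts trivially on some connected double cover. So the rank is at most one. If $Q$ is of type $A_3$, possibly with a loop at $\infty$, then $(\beta,\alpha-\beta)=-1$ for all $\beta\in\hR$, against \eqref{eq:nontriv}. Hence we have a triangle, $H$ has rank one, and there is no loop at $\infty$.

Write the triangle as $\beta_1,\beta_2,\gamma$ with $\beta_1,\beta_2$ unframed. As $\beta_1+\beta_2$ is a root, the two vertices other than $\infty$ are adjacent. The underlying graph is therefore the three-cycle or one of
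\[ \infty=1-2,\qquad \infty-\ell-a,\qquad\infty-a-\ell,\qquad\infty-0=1,\]
where $=$ is a double edge and $\ell$ carries one loop.

\medskip
\emph{Step 4}. We exclude the first four graphs.

For the three-cycle, $\alpha$ is imaginary by \eqref{eq:nontriv}. So $\alpha=(1,1,1)$, every $e_i$ is red, and $\mu^{-1}(\hh)=\CC^6$. A member of the core has a one-dimensional quotient at some vertex $i$, so it lies in the subspace where both arrows into $i$ vanish. A nearby general point of this subspace lies in $\cU$, over a general point of $e_i^\perp$. Thus $e_i$ is blue, a contradiction.

For $\infty=1-2$ we have $\{\beta_1,\beta_2\}=\{e_1,e_2\}$. The roots $e_\infty+v_1e_1+v_2e_2$ are those with $2\geq v_1\geq v_2\geq0$. Since $\gamma+e_1$ and $\gamma+e_2$ are roots, $\gamma=e_\infty+e_1$. Then $e_1$ and $\gamma$ are both trivial, against Step 1.

For the two graphs with a loop, a root is imaginary exactly when it involves $\ell$. Let $\ell',\ell''$ be distinct one-dimensional $\Pi^0$-modules at $\ell$. No choice of lifts of the free roots involves both, so at most one free root involves $\ell$. This excludes (III). In (I) and (II) it shows that two members of the triangle are real with negative product. These must be $e_a$ and $e_\infty$, and the graph is $\infty-a-\ell$.

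The third member is $\beta=ke_\ell+je_a$ with $k\geq1$. Such a vector is a root exactly when $0\leq j\leq k$. As $\beta+e_a$ and $\beta+e_\infty$ are roots, $0<j<k$. Since $(\beta,e_\infty)<0$, one of $\beta$ and $\beta+e_a$ is free. A root $ke_\ell+j'e_a$ with $0<j'<k$ cannot be free, because it lifts to the root $e_{\ell'}+((k-1)e_{\ell''}+j'e_a)$. Hence $j=k-1$. Then $(e_a,\alpha-e_a)=k-3\geq-1$ and $(\beta,\alpha-\beta)=-1$, against Step 1.

\medskip
\emph{Step 5}. We exclude $\infty-0=1$. Let $\delta=e_0+e_1$. Every root equal to $1$ at $\infty$ has product $-1$ with $\delta$. So subtracting $\delta$ from an element of $R$ gives an element of $R$, provided the result is a positive root. One of $\beta_1,\beta_2,\beta_1+\beta_2$ is a multiple of $\delta$. Hence $\delta\in R$, and $\delta$ is trivial.

Suppose first that there is a monochromatic triple $\rho,\delta,\eta$ in $\hR$ with sum $\alpha$ and with $\rho$ real and unframed. After applying duality if needed, this is also a minimal counterexample. By Step 1, $\rho$ is not trivial, so $(\rho,\eta)\leq-2$. The triangle is of kind (II), with free roots $\rho,\rho+\delta,\eta$.

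A vector equal to $1$ at $\infty$ is a root exactly when $p\geq0$ on it \cite[Section 12.6]{Ka2}, and $p(\eta-\delta)=p(\eta)-1$. If $\eta$ were imaginary, it would lift to $(\eta-\delta)+e_S$, where $S$ is a simple $\Pi^0$-module of dimension $\delta$. So $\eta$ is real.

Let $\tau$ be the involution of the connected double cover, and put $\langle u,v\rangle=(u,v-\tau v)$. This form depends only on $u-\tau u$ and $v-\tau v$, and on these it is positive definite, of type $A_2\oplus A_1$. If a root $u$ lies over a real root, then $\langle u,u\rangle=2(u,u)-2\leq2$. Let $\rho',\eta'$ be any roots over $\rho,\eta$. Only $\eta'-\tau\eta'$ is non-zero over $\infty$, so Cauchy-Schwarz gives $|\langle\rho',\eta'\rangle|\leq1$. Therefore
\[ 2(\rho',\eta')=(\rho,\eta)+\langle\rho',\eta'\rangle<0.\]
Choose $\rho',\delta'$ whose sum is a root, and $\eta'$ with $(\eta',\delta')<0$. This is a lift of the triple, a contradiction.

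So there is no such triple. Hence if a real root $\rho\in R$ has the colour of $\delta$, so does every $\rho+k\delta\in R$ with $k\geq0$. Since $\beta_1,\beta_2$ are red and their sum is blue, neither is a multiple of $\delta$. They are therefore $e_0+k\delta$ and $e_1+l\delta$. It follows that $\delta$ is blue and that $e_0,e_1$ are red.

Thus $e_0,e_1,\eta=\alpha-\delta$ is a minimal counterexample. Take $i$ with $(\eta,e_i)<0$. In the double cover, choose $\eta',e'_{1-i}$ whose sum is a root, and $e_i'$ with $(\eta',e'_i)<0$. Every vertex over $0$ is adjacent to every vertex over $1$, so this is a lift of the triple. This final contradiction proves the proposition.
\end{proof}

\begin{corollary}\label{cor:biclosed}
A locally GIT complete family has type $\Delta$ for a biclosed set $\Delta$.
\end{corollary}
\begin{proof}
Let $\Delta$ be the set of red elements of $R$. Proportional elements have the same colour by definition. For non-proportional $\beta,\beta'$ of the same colour with $\beta+\beta'\in R$, apply Proposition \ref{prop:triple}(1) to $\beta,\beta',\alpha-\beta-\beta'$, using duality if $\beta,\beta'$ are blue.
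\end{proof}

\section{All crepant resolutions of quiver varieties}
\subsection{The classification.}
From now on $\alpha\in\Sigma_0$.

\begin{lemma}\label{lem:chain}
A brick is $\theta$-stable for some $\theta$ if and only if it has no balanced chain.
\end{lemma}
\begin{proof}
By Gordan's theorem, no such $\theta$ exists exactly when some non-empty list of proper non-zero submodules has total dimension vector in $\ZZ\alpha$. Given such a list, replace an incomparable pair by its intersection and its sum. This preserves the total and increases the sum of the squares of the total dimensions, so the process ends with a chain. As a brick is indecomposable, at each step at least one new term is proper and non-zero. Finally, discard the terms which are not.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\MM^\circ\subseteq\cB_0$ consist of the modules which are stable for every generic $\theta\in F$. By Theorem \ref{thm:BCS}, its complement in each such $\MM_\theta$ has codimension $\geq2$. We use two standard facts. Any two crepant resolutions, by varieties or algebraic spaces, are isomorphic in codimension one. Also, two maps from a smooth space to $\cB_0$ which agree in codimension one are equal, since an isomorphism between the two families of modules extends by Hartogs' lemma.

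\medskip
\emph{Step 1}. We embed a crepant resolution $\MM$ in $\cB_0$. Let $V\subseteq\MM$ be a non-empty affine open subset. Its complement is the support of a divisor $D$, and $V$ is an open subset of the Proj of the section ring of $D$. By the Mori dream property, some $\MM_\theta$ with $\theta\in F$ generic maps properly and birationally to this Proj. Over $V$ the map is crepant between smooth varieties, so it is an isomorphism.

We obtain open embeddings $V\to\MM_\theta\subseteq\cB_0$. They agree in codimension one on overlaps, so they glue. The resulting map is injective, because $\MM$ is separated and the map is injective over the simple modules. Thus $\MM$ is open in $\cB_0$, and each of its members is stable for some $\theta\in F$.

\medskip
\emph{Step 2}. We show that $\MM=\MM_\Delta$ for a suitable $\Delta$. Lemma \ref{lem:extend} with $\kk=0$ gives a locally GIT complete family $\cU$ with the same core as $\MM$. Both $\MM$ and $\cU_0$ are open in $\cB_0$, proper over $\MM_0$ and stable under scaling, so they coincide. By Corollary \ref{cor:biclosed}, $\cU$ has type $\Delta$ with $\Delta$ biclosed. Proposition \ref{prop:purity} gives $\MM_\Delta\subseteq\MM$, and equality follows from properness.

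The set $\Delta$ is unbalanced by Lemma \ref{lem:chain}. Every red element of $\hR$ is the direction of a submodule of a member of $\MM$, by Lemma \ref{lem:wall}(1). That member is stable for some $\theta\in F$, so $\Delta$ is dominant.

\medskip
\emph{Step 3}. We show that distinct dominant biclosed sets give non-isomorphic spaces over $\MM_0$. Let $\Delta$ be dominant, and suppose that a member of $\MM^\circ$ has a submodule of dimension $\beta\in\hR$. Then $\alpha-\beta$ is nowhere positive on $F$, so $\beta$ is red. Hence $\MM^\circ\subseteq\MM_\Delta$, and the complement has codimension $\geq2$.

If $\Delta'$ is also dominant, an isomorphism $\MM_\Delta\cong\MM_{\Delta'}$ over $\MM_0$ is the identity on $\MM^\circ$. It therefore commutes with the embeddings in $\cB_0$. So $U(\Delta)=U(\Delta')$, and $\Delta=\Delta'$ by Theorem \ref{thm:A}.

\medskip
\emph{Step 4}. If $\Delta$ is unbalanced, then by Lemma \ref{lem:chain} the space $\MM_\Delta$ is covered by open subsets of varieties $\MM_\theta$, so it is a variety. This establishes the bijection. If $\Delta$ is dominant and $\MM_\Delta$ is a scheme, then Steps 2 and 3 show that $\Delta$ is unbalanced.

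Finally, for generic $\theta\in F$ the set $\Delta=\{\beta\in R\mid\theta\cdot\beta>0\}$ is dominant and biclosed, and $\MM_\theta\subseteq\MM_\Delta$. Equality holds by properness. By Theorem \ref{thm:BCS}, these are all the projective resolutions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:small}]
Suppose $M\in U(\Delta)$ has a balanced chain with $\sum_{j=1}^r\dim N_j=m\alpha$.

Assume first that all $\alpha_i\leq2$. Let $m+c_i$ be the number of $j$ with $(N_j)_i\neq0$. Then $m-c_i$ is the number of $j$ with $(N_j)_i=M_i$, and $c_i=0$ if $\alpha_i=1$. Since $N_1\neq0$ and $N_r\neq M$, we have $\max c_i=r-m=m$. So $N_1$ and $M/N_r$ both have the unframed dimension vector $\sum_{c_i=m}e_i$. This contradicts Lemma \ref{lem:hom}.

Now assume the second hypothesis. At a vertex with $\alpha_i=1$, the module $N_j$ is non-zero exactly when $j>r-m$. So the modules $N_j$ for $j\leq r-m$, and $M/N_j$ for $j>r-m$, are direct sums of one-dimensional modules at loop-free vertices. The two lists have the same total dimension vector. Hence some one-dimensional module is both a submodule and a quotient of the brick $M$, which is impossible.
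\end{proof}

\subsection{Examples.}
\begin{example}\label{ex:hyp}
Let $Q$ be the star with centre $0$ and $n\geq5$ legs, let $\alpha=2e_0+e_1+\cdots+e_n$, and take one leg as $\infty$. For $J\subseteq[n]$ write $f_J=e_0+\sum_{j\in J}e_j$. Then $\hR$ consists of the $f_J$, together with $e_i$ and $\alpha-e_i$ for $i\in[n]$. The only decompositions of $\alpha$ into three elements of $\hR$ are $e_i+f_J+f_K$ with $[n]=\{i\}\sqcup J\sqcup K$.

We may take $F=\{\theta\mid\theta_1,\ldots,\theta_n\geq0\}$ \cite{BCRSW}. A dominant biclosed set is then a colouring in which every $e_i$ is red, exactly one of $f_J,f_{[n]\setminus J}$ is blue, and $\{J\mid f_J\text{ is blue}\}$ is closed under taking subsets. The non-empty members of such a family are precisely a maximally-biconnected complex. So Corollary \ref{cor:small} recovers the bijection of \cite[Theorem 1.2]{Hub}.
\end{example}

\begin{lemma}\label{lem:wild}
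Suppose every non-zero $\beta\leq\alpha$ lies in $\Sigma_0$. Then a biclosed set is unbalanced if and only if no chain $\beta_1<\cdots<\beta_r$ of red vectors has a positive linear combination in $\QQ\alpha$.
\end{lemma}
\begin{proof}
Here $\hR$ contains every $0<\beta<\alpha$, so a balanced chain of submodules gives such a chain of vectors. Conversely, given the vectors, put $\beta_0=0$ and $\beta_{r+1}=\alpha$. Choose distinct simple modules $B_j$ of dimension $\beta_j-\beta_{j-1}$. This is possible because a repeated dimension vector has $p>0$, by \eqref{eq:sigma}.

The algebra $\Pi^0$ is $2$-Calabi-Yau \cite{CBK}, and $\mathrm{Ext}^1(B_{j+1},B_j)\neq0$ by \eqref{eq:sigma}. Suppose $N_j$ is uniserial with factors $B_1,\ldots,B_j$. Then $\mathrm{Ext}^2(B_{j+1},N_{j-1})=\mathrm{Hom}(N_{j-1},B_{j+1})^*=0$, so a non-zero class in $\mathrm{Ext}^1(B_{j+1},B_j)$ lifts to $\mathrm{Ext}^1(B_{j+1},N_j)$. By induction there is a uniserial module whose proper non-zero submodules have the dimensions $\beta_1,\ldots,\beta_r$. It is $\Delta$-stable and has a balanced chain.
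\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
\emph{Step 1}. We define the quiver. Let $J=\{-25,-1,0,1,2,3,25\}$. Let $c\in\ZZ^J$ have entries $c_j=j$, and let $\mathbf{1}\in\ZZ^J$ have all entries $1$. Let $I$ be the minimal generating set of the monoid $\{l\in\ZZ_{\geq0}^J\mid l\cdot c=0\}$, and let $\infty\in I$ be the unit vector at $0\in J$. The monoid contains a strictly positive vector. Therefore $x\mapsto(l\cdot x)_{l\in I}$ embeds $L=\ZZ^J/\ZZ c$ in $\ZZ^I$ with torsion-free cokernel.

Let $\alpha$ be the image of $\mathbf{1}$. By Farkas' lemma, the image of $x$ lies between $0$ and $\alpha$ exactly when $x$ belongs to
\[ A=\{x\in\ZZ^J\mid sc\leq x\leq\mathbf{1}+tc\text{ for some real }s,t\}.\]
Let $Q$ have three arrows between any two distinct vertices, and three loops at each vertex other than $\infty$. Then $(\beta,\gamma)\leq-3$ whenever $\beta,\gamma>0$ and $\beta+\gamma\leq\alpha$. So Lemma \ref{lem:wild} applies, and $p(\beta+\gamma)\geq p(\beta)+p(\gamma)+2$. By (Q1) and (Q4), the non-simple modules have codimension $\geq2$ in $\MM_\theta$. Hence $F=\Theta$, and every biclosed set is dominant.

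\medskip
\emph{Step 2}. We define the colouring. For $j\in J\setminus\{-25\}$, let $j^-$ be the preceding element of $J$. Put
\[ u(x)=\frac{x_{25}-x_{-25}}{50},\qquad \vartheta(x)=x_3-x_2+\sum_{j\neq-25}\epsilon_j(x_j-x_{j^-}),\]
where the $\epsilon_j>0$ are small and, together with $1$, linearly independent over $\QQ$.

For $x\in A$ we have $0\leq x_j+x_{-j}\leq2$ for $j=1,25$. The inequalities at $j=-25$ then give $s\geq u(x)-\frac1{25}$ and $t\leq u(x)+\frac1{25}$. If $|u(x)-\frac5{12}|\leq\frac1{25}$, it follows that $s>\frac13$ and $t<\frac12$, so $x_3\geq2$ and $x_2\leq1$. There are finitely many such $x$. For small enough $\epsilon_j$ we therefore have
\begin{equation}\label{eq:shell}
\vartheta(x)>\tfrac12\vartheta(c)>0\qquad\text{for all }x\in A\text{ with }|u(x)-\tfrac5{12}|\leq\tfrac1{25}.
\end{equation}

For $n\in\ZZ$, let $h(u)=n$ if $|u-n|<\frac5{12}$, and $h(u)=n+\frac12$ if $\frac5{12}<u-n<\frac7{12}$. This defines $h$ on $\frac1{50}\ZZ$. Put
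\[ f(x)=\vartheta(x)-h(u(x))\,\vartheta(c).\]
Then $f(x+c)=f(x)$ and $f(\mathbf{1}-x)=-f(x)$. If $x\in A$ and $f(x)=0$, then $x-h(u(x))c$ is a multiple of $\mathbf{1}$. Its entries at $0$ and $1$ show that $x$ maps to $0$ or $\alpha$.

Choose a homomorphism $\psi:\ZZ^I\to\mathbb{R}$ with kernel $L$. Colour $0<\beta<\alpha$ red if $\psi(\beta)>0$, or if $\beta\in L$ and $f(\beta)>0$. Colour the other vectors blue. Then $\beta$ and $\alpha-\beta$ have opposite colours.

\medskip
\emph{Step 3}. We show that the colouring is biclosed. On a triple with sum $\alpha$ which is not contained in $L$, the map $\psi$ takes both signs. So consider $x,y,z\in A$ with $x+y+z=\mathbf{1}$. One of the three, say $z$, has $z_1+z_{-1}=0$, and this forces $z\geq z_1c$. After moving a multiple of $c$ from $z$ to $y$, we have $z\geq0$. Then $|u(z)|\leq\frac1{25}$, so $h(u(z))=0$.

If $h(u(x))=h(u(\mathbf{1}-y))$, then $f(x)+f(y)+f(z)=0$, and both colours occur. Otherwise a jump $n\pm\frac5{12}$ of $h$ lies between $u(x)$ and $u(\mathbf{1}-y)=u(x)+u(z)$. After exchanging $x$ and $y$ if needed, and moving a multiple of $c$ between them, the jump is at $\frac5{12}$. Now \eqref{eq:shell} gives $f(x)>0$ and $f(\mathbf{1}-y)>0$. So $x$ is red and $y$ is blue.

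\medskip
\emph{Step 4}. We find a balanced chain. For $j\neq-25$, let $b_j\in A$ be the indicator vector of $\{i\in J\mid i\geq j\}$. The images of the $b_j$ form a chain. Since $u(b_j)=\frac1{50}$, we have $f(b_j)=\vartheta(b_j)\geq\epsilon_j>0$, so all of them are red. However,
\[ \sum_{j\neq-25}(j-j^-)\,b_j=c+25\cdot\mathbf{1}\]
maps to $25\alpha$. By Lemma \ref{lem:wild} and Theorem \ref{thm:B}, $\MM_\Delta$ is not a scheme.
\end{proof}

\end{document}
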